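\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Random road colorings of graphs with large out-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Road Coloring Theorem, an aperiodic directed graph with constant
out-degree $k$ has at least one synchronized coloring. Gusev and
Szyku{\l}a conjectured that, apart from one small graph, a fraction at
least $1-1/k$ of its colorings are synchronized. We prove this
conjecture for all graphs with $n$ vertices and out-degree
$k\ge n^{1/3+\varepsilon}$, provided $k$ is large enough in terms of
$\varepsilon$. We also obtain a gap: in this range, the fraction of
unsynchronized colorings is either exactly $1/k$ or
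$O(k^{-2}\log^{12}n)$. The conjecture remains open for smaller
out-degrees.
\end{abstract}

\section{Introduction}

Suppose that the roads of a map are painted by someone who is in a
hurry. At each crossing, the painter gives distinct colors to the
outgoing roads, at random. One may then ask how likely it is that some
sequence of colors brings all travelers to one place. A coloring with
such a sequence is called synchronized.

For a strongly connected graph with constant out-degree $k$ whose cycle
lengths are relatively prime, this probability is positive. This is the
Road Coloring Theorem, conjectured by Adler, Goodwyn and
Weiss~\cite{AGW} and proved by Trahtman~\cite{Tra}. After an exhaustive
study of small graphs, Gusev and Szyku{\l}a~\cite{GS} conjectured that
the probability is at least $1-1/k$, except for one graph with six
vertices and $k=2$. Gusev and Pribavkina~\cite{GP} proved this bound when
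the stationary distribution of the graph has at most one nontrivial
partition into blocks of equal weight. D'Angeli and Rodaro~\cite{DR}
recently gave further criteria for all colorings to be synchronized, and
showed that the existence of an unsynchronized coloring is an NP-complete
problem. They list the conjecture as open.

Trahtman's proof, like the quadratic algorithm of B\'eal and
Perrin~\cite{BP}, proceeds by flipping edges until a stable pair of
states appears, and then passing to a quotient. Stable pairs come from
Culik, Karhum\"aki and Kari~\cite{CKK}, and Kari~\cite{Kari} showed how a
single flip can create one. The guiding idea is that an isolated defect
in a coloring forces a stable pair. We use this idea in the opposite
direction. An unsynchronized coloring has a quotient without stable
pairs, so that no defect is isolated in this quotient. Every edge which
prevents a state from being a bunch must then be compensated by other
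edges, and we bound the probability of all these coincidences.

In this paper, we prove the conjecture for all graphs with
$n\le k^{3-\varepsilon}$ vertices, when $k$ is large enough in terms of
$\varepsilon$. No assumption is made on the in-degrees, the stationary
distribution or the multiplicities of the edges. We also identify the
graphs of this range for which the bound is attained. We do not settle
the conjecture when $k$ is small compared with $n^{1/3}$, and in
particular we say nothing about $k=2$.

Stable pairs have been used before in a probabilistic setting.
Berlinkov~\cite{Ber} used them to show that a random automaton is
synchronized with high probability. There the graph itself is random,
whereas here it is arbitrary and only the coloring is random.

The paper has the following plan. Section~\ref{s.ratio} contains the
definitions and the statement. In Section~\ref{s.witness} we introduce
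the quotients which witness the lack of synchronization, and we treat the
extremal case. Witnesses involving few letters are counted in
Section~\ref{s.few}. The other colorings are handled in
Section~\ref{s.many}, by two procedures which reveal a random coloring
step by step. The estimates are put together in Section~\ref{s.end}.

\section{The synchronizing ratio}\label{s.ratio}

Let $G$ be a directed graph, possibly with loops and parallel edges. Its
set $Q$ of vertices, also called \emph{states}, has $n\ge2$ elements, and
each state has $k$ outgoing edges. We assume that $G$ is
\emph{aperiodic}, that is, strongly connected with relatively prime cycle
lengths. The \emph{followers} of a state are the ends of its outgoing
edges.

Let $A$ be an alphabet with $k$ letters. A \emph{coloring} assigns to
each state a bijection between its outgoing edges and $A$. It makes $G$
an automaton, and $p\cdot w$ denotes the end of the path labeled by the
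word $w$ which starts at $p$. For $X\subseteq Q$, we write
$w^{-1}X=\{p\mid p\cdot w\in X\}$. The \emph{rank} of a word $w$ is
$|Q\cdot w|$. The coloring is \emph{synchronized} if some word has
rank~$1$.

The \emph{synchronizing ratio} $\rho(G)$ is the fraction of the $(k!)^n$
colorings which are synchronized. All probabilities refer to a uniformly
random coloring, unless otherwise stated.

\begin{conjecture}[Gusev and Szyku{\l}a~\cite{GS}]
One has $\rho(G)\ge1-1/k$, except for one graph with $k=2$ and $n=6$.
\end{conjecture}

Our result is the following.

\begin{theorem}\label{t.main}
There is an absolute constant $C$ with the following property. For every
$\varepsilon\in(0,1]$ there is an integer $k_0$ such that, if $k\ge k_0$
and $n\le k^{3-\varepsilon}$, then either
\[
\rho(G)=1-\frac1k\qquad\text{or}\qquad
\rho(G)\ge1-\frac{C\log^{12}n}{k^2}>1-\frac1k .
\]
\end{theorem}

Both alternatives occur. Take a cycle of length $n$ and add $k-1$ loops
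at each state. For $n=2$ or $n=3$, Lemma~\ref{l.friedman} below shows
that a coloring is either synchronized or made of permutations. The
latter happens exactly when all edges of the cycle have the same letter.
The ratio is thus $1-1/k$ for $n=2$ and $1-1/k^2$ for $n=3$.

\section{Stable pairs and witnesses}\label{s.witness}

Let $\mu$ be the stationary distribution of the random walk on $G$. It is
positive and does not depend on the coloring. For every coloring and
every $X\subseteq Q$, it satisfies
\begin{equation}\label{e.stat}
\sum_{c\in A}\mu(c^{-1}X)=k\,\mu(X).
\end{equation}

Fix a coloring. A pair $(p,p')$ is \emph{stable} if for every word $u$
there is a word $v$ such that $p\cdot uv=p'\cdot uv$. A \emph{congruence}
is an equivalence relation on $Q$ preserved by the letters. We use the
following standard facts (see~\cite{CKK,Kari}). The stable pairs form a
congruence, and its quotient has no stable pair of distinct states. If
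all equivalent pairs of a congruence are stable, then the coloring is
synchronized if and only if the quotient is.

Let $r$ be the minimal rank of a word. A \emph{minimal image} is a set
$Q\cdot w$ with $w$ of rank $r$. A \emph{fiber} is a nonempty set
$w^{-1}\{p\}$ with $w$ of rank $r$. The next lemma goes back to
Friedman~\cite{Fri}. We include its short proof.

\begin{lemma}[Friedman~\cite{Fri}]\label{l.friedman}
\begin{enumerate}
\item Every word maps a minimal image bijectively onto a minimal image.
The preimage of a fiber by a word is a fiber.
\item A fiber and a minimal image have exactly one common state.
\item Every fiber has weight $1/r$.
\item A pair is stable if and only if no fiber separates it.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w$ has rank $r$, then for every word $u$ the words $wu$ and $uw$ have
rank $r$, and $Q\cdot uw=Q\cdot w$. This gives the first two assertions.

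Let $K$ be a fiber of maximal weight. By~\eqref{e.stat} and induction,
all preimages of $K$ have the same weight as $K$. Let $K'=v^{-1}\{p\}$ be
any fiber, with $v$ of rank $r$, and choose $u$ with $p\cdot u\in K$. By
the first two assertions, $K'=(vu)^{-1}K$. Thus all fibers have the same
weight, which is $1/r$.

A word of rank $r$ sends a stable pair into a minimal image, and so must
merge it. Conversely, if all words of rank $r$ merge $p$ and $p'$, then
so does $uw$ for every $u$ and every $w$ of rank $r$.
\end{proof}

A \emph{witness} is a congruence whose quotient has at least two states
and no stable pair of distinct states. A coloring is unsynchronized if
and only if it has a witness. More generally, a congruence with an
unsynchronized quotient is contained in a witness, namely the inverse
image of the stable pair congruence of that quotient.

A witness $\theta$ has the following two properties.
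\begin{itemize}
\item[(W1)] Any two inequivalent states are separated by a union of
classes $K$ such that $\mu(c^{-1}K)=\mu(K)$ for every letter $c$.
\item[(W2)] If $p\cdot w$ and $p'\cdot w$ are equivalent for all words $w$
of some fixed length, then $p$ and $p'$ are equivalent.
\end{itemize}
The first is Lemma~\ref{l.friedman} applied to the quotient, whose
stationary distribution is the image of $\mu$. The second holds because
such a pair is stable in the quotient.

Let $\theta$ be any congruence. Equivalent states have the same number of
edges into each class. For each class, choose a \emph{main target}: a
class which receives the largest number of edges from each of its states.
An edge is \emph{deviant} if it does not end in the main target of the
class of its origin. A letter is \emph{deviant} if it labels a deviant
edge. A class without deviant edges is thus a \emph{bunch} of the
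quotient in the sense of~\cite{Tra,BP}: all its edges have the same end.

We shall use the following remark. If more than $k/2$ edges of each state
go to the main target, then the deviant edges of any coarser congruence
are among those of $\theta$.

The next lemma says that a witness has no isolated defect.

\begin{lemma}\label{l.isolated}
A witness has at least one deviant edge. If some letter is not deviant,
then each deviant letter labels two deviant edges with inequivalent
origins.
\end{lemma}

\begin{proof}
Without deviant edges, the quotient would be a cycle with at least two
states, and $G$ would not be aperiodic.

Let $c_0$ be a letter which is not deviant and let $c$ be a deviant
letter. Suppose that the origins of the deviant edges labeled $c$ are all
equivalent, and let $u$ be one of them. Let $K$ be given by (W1) for the
states $u\cdot c$ and $u\cdot c_0$. Then $c^{-1}K$ and $c_0^{-1}K$ differ
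exactly by these origins, and one of the two sets contains the other.
Their weights are different, a contradiction.
\end{proof}

We can already describe the extremal graphs.

\begin{proposition}\label{p.two}
Let $k\ge3$. If some coloring of $G$ has a witness with at most two
deviant edges, then $\rho(G)=1-1/k$.
\end{proposition}

\begin{proof}
Let $\theta$ be this witness. Some letter is not deviant. By
Lemma~\ref{l.isolated}, there are exactly two deviant edges $e,f$, they
have the same letter, and their origins $u,v$ are inequivalent. Every
state equivalent to $u$ is the origin of a deviant edge. Hence $\{u\}$ is
a class, and so is $\{v\}$.

Consider now an arbitrary coloring. The relation $\theta$ is still a
congruence, since all classes other than $\{u\}$ and $\{v\}$ are bunches
of the quotient. Equivalent states form stable pairs, because a word
which sends one of them to $u$ also sends the other to $u$. So the
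coloring is synchronized if and only if its quotient by $\theta$ is.

If $e$ and $f$ have the same letter, this quotient is the original one up
to a renaming of the letters, and it is not synchronized. Suppose that
they have different letters and that the quotient is not synchronized.
Then $\theta$ is contained in a witness whose deviant edges are among
$e,f$. This contradicts Lemma~\ref{l.isolated}.

The unsynchronized colorings are therefore those in which $e$ and $f$
have the same letter. Their proportion is $1/k$.
\end{proof}

\section{Witnesses with few deviant letters}\label{s.few}

In the sequel we set
\[
b=\lceil\log_2(n+1)\rceil,\qquad L=64\,b^3 .
\]
We first show that there are few possibilities for the set of deviant
edges of a witness. There are about $(kn)^s/s!$ sets of $s$ edges, but
only $L^s$ of them need be considered. We then bound the probability that
one of these sets receives few letters.

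\subsection{Counting the sets of deviant edges}

A nonempty set $R\subseteq Q$ is a \emph{clock} if, for every state
$u\notin R$, all followers of $u$ are strictly closer to $R$ than $u$ is.
The \emph{$R$-level} of a state is its distance to $R$.

Let $B$ be the set of origins of the deviant edges of a witness. It is a
nonempty union of classes, so the $B$-level is constant on each class.
The followers of a state outside $B$ lie in one class. Hence $B$ is a
clock.

The proof below encodes $B$ relative to a fixed clock, using the familiar
device of short random fingerprints.

\begin{lemma}\label{l.count}
For each $s\ge1$, at most $L^s$ sets of $s$ edges of $G$ occur as the set
of deviant edges of a witness of some coloring.
\end{lemma}

\begin{proof}
Fix a clock $R$ of minimal cardinality. It depends only on $G$. Consider
a witness with $s$ deviant edges, and let $B$ be the set of their
origins. We have $|R|\le|B|\le s$.

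\medskip\noindent\emph{Encoding of $B$.}
Let $Y=R\cup B$. A \emph{cell} is a nonempty intersection of a class with
an $R$-level set. The set $Y$ is a union of cells. All edges leaving a
cell outside $Y$ end in a single cell, whose level is smaller by one.
Thus all paths starting at a state $p$ first meet $Y$ in the same cell
$\pi(p)$. They do so after a number of steps equal to the difference
between the $R$-levels of $p$ and $\pi(p)$.

A state $u\in B\setminus R$ has two inequivalent followers $x,y$, and
they have the same $R$-level. By (W2), we have $\pi(x)\ne\pi(y)$.

Give each cell of $Y$ an independent uniformly random mark in
$\{1,\dots,b\}$, and give each state $p$ the mark of $\pi(p)$. Call a
state of $B\setminus R$ \emph{hidden} if all its followers have the same
mark. This happens with probability at most $1/b$. We may therefore fix
marks for which at most $s/b$ states are hidden.

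Order the states by increasing $R$-level, breaking ties in a fixed way.
We claim that $B$ is determined by the set of hidden states, the set
$B\cap R$, and the sequence of the marks of the states of $Y$. Indeed,
process the states in order. A state belongs to $Y$ if and only if it
belongs to $R$, or is hidden, or has two followers with different marks.
In this case its mark is the next term of the sequence. Otherwise its
mark is the common mark of its followers. This recovers $Y$, and hence
$B$. Padding the sequence to length $2s$, we see that the number of
possible sets $B$ is at most
\[
(n+1)^{s/b}\cdot2^s\cdot b^{2s}\le(4b^2)^s .
\]

\medskip\noindent\emph{Encoding of the edges.}
Suppose that $B$ is known. All paths starting at a state $p$ first meet
$B$ after the same number of steps and in the same class $\pi'(p)$. By
(W2), two states are equivalent if and only if they have the same
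$B$-level and the same image under $\pi'$.

Give the classes contained in $B$ new random marks in $\{1,\dots,b\}$.
The \emph{signature} of $p$ is the pair formed by its $B$-level and the
mark of $\pi'(p)$. It can be computed from $B$ and the marks of its
states. Equivalent states have the same signature, and inequivalent
states have the same signature with probability at most $1/b$. Call a
deviant edge \emph{hidden} if its end has the signature of the main
target. We fix marks for which at most $s/b$ edges are hidden.

If $u\in B$ has $s_u$ deviant edges, its followers have at most $s_u+1$
signatures. That of the main target is specified by an index between $0$
and $s_u$. These indices have sum at most $s$, so there are at most
$\binom{2s}{s}\le4^s$ choices for them. The deviant edges are those whose
end has another signature, together with the hidden ones. Parallel edges
are hidden simultaneously, so the hidden edges are specified by at most
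$s/b$ pairs of states. The number of possibilities, given $B$, is at most
\[
b^s\cdot4^s\cdot(n^2+1)^{s/b}\le(16b)^s .
\]
Multiplying the two bounds gives $L^s$.
\end{proof}

\subsection{The probability estimate}

\begin{proposition}\label{p.few}
Let $j$ be an integer with $1\le j\le k/(6L^2)$. The probability that the
coloring has a witness with at least three deviant edges and at most $j$
deviant letters is at most $355\,L^4/k^2$.
\end{proposition}

\begin{proof}
Let $s\ge3$ be the number of deviant edges. Since $j<k$,
Lemma~\ref{l.isolated} shows that there are at most
$i=\min(j,\lfloor s/2\rfloor)$ deviant letters.

The letters of $s$ given edges all belong to a given set of $i$ letters
with probability at most $(i/k)^s$. The probability that these edges
carry at most $i$ letters is therefore at most
\[
\binom ki\Bigl(\frac ik\Bigr)^s\le e^i\Bigl(\frac ik\Bigr)^{s-i}
\le\Bigl(\frac{ei}{k}\Bigr)^{\lceil s/2\rceil}.
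\]
We have $eL^2i/k\le1/2$, $i\le s/2$ and $\lceil s/2\rceil\ge2$. By
Lemma~\ref{l.count}, the contribution of $s$ is at most
\[
\Bigl(\frac{eL^2i}{k}\Bigr)^{\lceil s/2\rceil}
\le\Bigl(\frac{eL^2}{k}\Bigr)^2s^2\,2^{-\lceil s/2\rceil}.
\]
Finally, $\sum_{s\ge3}s^22^{-\lceil s/2\rceil}\le8\sum_{t\ge1}t^22^{-t}=48$
and $48e^2<355$.
\end{proof}

\section{The remaining colorings}\label{s.many}

Throughout this section we assume that $n\le k^{3-\varepsilon}$ and that
$k$ is large enough in terms of $\varepsilon$. We set
\[
\delta=\varepsilon/7,\qquad j=\lfloor k^{1-\delta}\rfloor,\qquad
D=2^{3/\delta}.
\]
A coloring is \emph{exceptional} if it is unsynchronized and has no
witness with at most $j$ deviant letters. Our goal is the following
statement.

\begin{proposition}\label{p.many}
A random coloring is exceptional with probability at most $2/k^2$.
\end{proposition}

Here is an outline. From an exceptional coloring we extract a function on
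$Q$ with a short description, called its seed. Starting from the seed, we
reveal the coloring in the backward direction, and we check identities
which the coloring must satisfy. If many edges have to be revealed at
once, we switch to a forward exploration starting from a minimal image.
In each case the probability of passing the checks is small enough to
allow a union bound over the starting data.

\subsection{Two probabilistic tools}

The first tool adds up the costs of successive tests.

\begin{lemma}\label{l.tests}
Suppose that a random coloring is revealed through a finite sequence of
tests. Suppose that before each test a number $x\ge0$, its \emph{cost},
is determined by the information already revealed, and that the test is
passed with conditional probability at most $2^{-x}$. Then the
probability that the total cost reaches $T$ without any failure is at
most $2^{-T}$.
\end{lemma}

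\begin{proof}
Stop as soon as a test fails or the total cost reaches $T$. Consider the
product of the factors $2^x$ for the passed tests and $0$ for a failed
test. Its expectation is at most $1$, and Markov's inequality applies.
\end{proof}

The second tool is an elementary estimate of Littlewood--Offord type. For
a set $E$ of edges and a function $g$ on $Q$, let $\Delta(E,g)$ be the
least number of edges which must be removed from $E$ to make $g$ constant
on the ends of the remaining ones.

\begin{lemma}\label{l.balance}
Let $1\le m\le k/34$ and $I\subseteq Q$. For each $u\in I$, let $E_u$ be
a set of at least $k-m$ edges going out of $u$. Fix the letters of the
other edges going out of $I$, and distribute the remaining letters on the
sets $E_u$ uniformly and independently. Let $g:Q\to\mathbb R$,
$\nu:I\to(0,\infty)$ and $\psi:A\to\mathbb R$ be given, and let
$\Delta=\sum_{u\in I}\Delta(E_u,g)$. Then the equations
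\[
\sum_{u\in I}\nu(u)\,g(u\cdot c)=\psi(c)\qquad(c\in A)
\]
hold simultaneously with probability at most $2^{-\min(\Delta,m)/2}$.
\end{lemma}

\begin{proof}
Suppose first that $\Delta(E_u,g)\ge m/2$ for some $u$. There is a set of
values of $g$ which is taken on the ends of exactly $x$ edges of $E_u$,
with $m/2\le x\le|E_u|-m/2$. Indeed, if the most frequent value occurs at
least $m/2$ times, it is enough by itself. Otherwise add values one at a
time until $x\ge m/2$, which gives $x<m$. Once the other states are
colored, the equations prescribe the set of letters of these $x$ edges.
The probability is thus at most $\binom{|E_u|}{x}^{-1}\le2^{-m/2}$.

Suppose now that $\Delta(E_u,g)<m/2$ for all $u$. Choose $I'\subseteq I$
such that $t=\sum_{u\in I'}\Delta(E_u,g)$ satisfies
$\min(\Delta,m/2)\le t\le m$, and color the states outside $I'$. For
$u\in I'$, fix a most frequent value $g_u$ of $g$ on the ends of $E_u$.
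Call \emph{rare} the $t$ edges of these sets on whose ends $g$ takes
another value. Give a rare edge from $u$ to $y$ the nonzero weight
$\nu(u)(g(y)-g_u)$.

The equations prescribe, for each letter, the total weight of the rare
edges carrying it. Let $Z$ be the set of letters for which the prescribed
total is not zero. We may assume that $|Z|\le t$, since otherwise the
equations cannot hold. If they hold, each rare edge has its letter in $Z$
or shares it with another rare edge.

Reveal the letters of the rare edges one after another. At least $t/2$ of
them must receive a letter which is in $Z$ or has already appeared. For
each edge, this has conditional probability at most $2m/(k-2m)\le1/16$.
The probability is therefore at most $2^t16^{-t/2}=2^{-t}$, and
$t\ge\min(\Delta,m)/2$.
\end{proof}

\subsection{The seed of a coloring}

Fix an unsynchronized coloring, with minimal rank $r\ge2$. A \emph{form
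of degree $d$} is a sum of $d$ functions $1_K-1_{K'}$, where $K$ and $K'$
are fibers, possibly equal. The \emph{size} of a function is the number
of states where it does not vanish. By Lemma~\ref{l.friedman}, a form $h$
of degree $d$ has the following properties.
\begin{itemize}
\item[(F1)] Its values are integers in $[-d,d]$, and
$\sum_p\mu(p)h(p)=0$.
\item[(F2)] For every word $w$, the function $p\mapsto h(p\cdot w)$ is a
form of degree $d$.
\item[(F3)] If $U$ is a minimal image, then $\sum_{p\in U}h(p)=0$, and
$h$ is nonzero on at most $2d$ states of $U$.
\end{itemize}

\begin{lemma}\label{l.seed}
There is a nonzero form $h$, of some degree $d\le D$ and some size
$\sigma$, such that $r\le2n/\sigma$ and such that any two distinct forms
of degree $d$ differ on at least $\sigma k^{-\delta}$ states.
\end{lemma}

\begin{proof}
Let $\sigma_i$ be the minimal size of a nonzero form of degree $2^i$.
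This sequence is nonincreasing and at least $1$. Taking the two smallest
fibers of a word of rank $r$, we get $\sigma_0\le2n/r$. In particular
$\sigma_0\le k^3$, so there is an index $i\le3/\delta$ with
$\sigma_{i+1}\ge\sigma_ik^{-\delta}$. Take a form of degree $d=2^i$ and
size $\sigma_i$. The last assertion holds because the difference of two
forms of degree $d$ has degree $2d$.
\end{proof}

We choose such a form and call it the \emph{seed} of the coloring. For
$1\le\sigma\le n$, define the threshold
\[
S(\sigma)=
\begin{cases}
j&\text{if }\sigma\le k^{1-2\delta},\\
\sigma jk^{-\delta}/2&\text{otherwise.}
\end{cases}
\]

\subsection{The procedure \textsc{Scan}}

Let $h$ be any function on $Q$. List the words of length at most $n$ as
$w_0,w_1,\dots,w_N$, by increasing length, and set
$h_i(p)=h(p\cdot w_i)$. The following procedure maintains a set $E_u$ of
edges for each state $u$. Ties are broken by a fixed rule.

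\begin{tabbing}
xxx\=xxx\=xxx\=\kill
\textsc{Scan}$(h)$\\
1\>\textbf{for} each state $u$, let $E_u$ be the set of all edges going out of $u$\\
2\>\textbf{for} $i=0,1,\dots,N$\\
3\>\>for each $u$, keep in $E_u$ a largest subset on whose ends $h_i$ is constant\\
4\>\>reveal the values $h_i(u\cdot c)$ for all states $u$ and all letters $c$
\end{tabbing}

Let $\Delta_i$ be the number of edges removed at step $i$. The function
$h_i$ is known before step $i$. Indeed $h_0=h$, and if $w_i=cw_{i'}$ then
$h_i(u)=h_{i'}(u\cdot c)$ was revealed at step $i'<i$. So $\Delta_i$ is
also known before step $i$.

Before step $i$, the revealed information is exactly the following. The
edges going out of each state are grouped according to the values of
$h_0,\dots,h_{i-1}$ at their ends, and the set of letters of each group
is known. Conditionally on this information, the letters are distributed
uniformly and independently within the groups. The set $E_u$ is one of
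the groups. We may therefore apply Lemma~\ref{l.balance} to the sets
$E_u$ when they are large enough, after conditioning also on the letters
of the removed edges.

\begin{lemma}\label{l.scan}
Let $h$ be the seed of an unsynchronized coloring, let $\sigma$ be its
size and let $S=S(\sigma)$.
\begin{enumerate}
\item If steps $0,\dots,i$ of \textsc{Scan}$(h)$ remove at most $S$
edges in total, these edges carry at most $j$ letters.
\item If the coloring is exceptional, the whole procedure removes more
than $S$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is clear if $S=j$. Otherwise, call a letter
\emph{heavy} if it labels at least $\sigma k^{-\delta}/2$ of the removed
edges, and \emph{light} if not. There are at most $j$ heavy letters.

Let $c,c'$ be light and let $i'\le i$. The forms
$u\mapsto h_{i'}(u\cdot c)$ and $u\mapsto h_{i'}(u\cdot c')$ can differ
only at states where the edge labeled $c$ or the edge labeled $c'$ has
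been removed. There are fewer than $\sigma k^{-\delta}$ such states, so
the two forms are equal by Lemma~\ref{l.seed}. Hence, at each state, the
edges with light letters belong to the same group. There are at least
$k-j>k/2$ of them, so none has been removed. This proves the first
assertion.

Let $\theta$ be the relation defined by $h(p\cdot w)=h(p'\cdot w)$ for
all words $w$. It is a congruence, and it suffices to test the words of
length at most $n$. Its quotient is not synchronized. Otherwise some word
would send $Q$ into a class on which $h$ is a nonzero constant, contrary
to (F1) and (F2).

At the end of the procedure, the edges of $E_u$ end in one class of
$\theta$. Suppose that at most $S$ edges have been removed. Then
$|E_u|\ge k-j>k/2$, so this class is the main target. The congruence
$\theta$ is contained in a witness whose deviant edges are all among the
removed edges. This witness has at most $j$ deviant letters, and the
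coloring is not exceptional.
\end{proof}

\subsection{The auxiliary procedure \textsc{Search}}

When $\Delta_i$ is much larger than $k$, a single application of
Lemma~\ref{l.balance} is wasteful, since its cost is at most $m/2$. The
following procedure replaces step $i$ by many tests, each involving a
minimal image. It takes a nonempty set $U$ and the function $g=h_i$, and
uses the sets $E_u$ as they are before step $i$.

\begin{tabbing}
xxx\=xxx\=xxx\=\kill
\textsc{Search}$(U,g)$\\
1\>$X\gets\emptyset$\\
2\>\textbf{while} $X\ne Q$\\
3\>\>let $w$ be the first word, in radix order, such that $U\cdot w\not\subseteq X$\\
4\>\>$V\gets U\cdot w$\\
5\>\>\textbf{if} $\sum_{u\in V\setminus X}\Delta(E_u,g)>2Dk$ \textbf{then} fail\\
6\>\>reveal the letters of all edges going out of $V\setminus X$\\
7\>\>\textbf{if} $\sum_{u\in V}g(u\cdot c)\ne0$ for some letter $c$ \textbf{then} fail\\
8\>\>$X\gets X\cup V$
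\end{tabbing}

The word of line 3 exists because $G$ is strongly connected. All earlier
words, including its proper prefixes, keep $U$ inside $X$. Thus $w$ and
$V$ are determined by the letters already revealed.

\begin{lemma}\label{l.search}
If $U$ is a minimal image and $g$ is a form of degree at most $D$, then
\textsc{Search}$(U,g)$ does not fail. On the other hand, let $U$ be any
fixed set, and condition on a history of \textsc{Scan} before step $i$
for which $|E_u|\ge k-j$ for all $u$. Then \textsc{Search}$(U,h_i)$
succeeds with probability at most $2^{-\Delta_i/(272D)}$.
\end{lemma}

\begin{proof}
In the first case $V$ is a minimal image, and each letter maps it
bijectively onto a minimal image. By (F3), the test of line 7 is passed,
and at most $2Dk$ edges going out of $V$ end at a state where $g\ne0$.
Removing these edges makes $g$ constant on the remaining ends, so the
test of line 5 is passed too.

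For the second assertion, condition also on the letters of the removed
edges. Let $m=\lfloor k/34\rfloor$, so that $m\ge j$ and $m\ge k/68$.
Consider a round in which the sum of line 5 has value $\Delta\le2Dk$.
Apply Lemma~\ref{l.balance} with $I=V\setminus X$ and $\nu=1$, the
contribution of $V\cap X$ being already known. The test of line 7 has
cost
\[
\frac{\min(\Delta,m)}2\ge\frac{\Delta m}{4Dk}\ge\frac{\Delta}{272D}.
\]
In a successful run the sets $V\setminus X$ partition $Q$, so the numbers
$\Delta$ add up to $\Delta_i$. The bound follows from
Lemma~\ref{l.tests}.
\end{proof}

\subsection{Main estimate}

\begin{proof}[Proof of Proposition~\ref{p.many}]
Consider an exceptional coloring with seed $h$ of size $\sigma$, and let
$S=S(\sigma)$. By Lemma~\ref{l.scan}, there is a first step $i$ at which
the total number of removed edges exceeds $S$. The edges removed before
this step carry at most $j$ letters. In particular, $|E_u|\ge k-j$ for
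all $u$ before each of the steps $0,\dots,i$.

There are at most $(2Dn+1)^\sigma$ integer functions of size at most
$\sigma$ with values in $[-D,D]$. We bound the probability of each of the
following cases for a fixed such function $h$, and then sum. The implied
constants may depend on $\varepsilon$.

\begin{itemize}
\item Case 1. We have $\sigma\le k^{1-2\delta}$, and so $S=j$. At each
step $i'\le i$, test whether $\sum_u\mu(u)h_{i'}(u\cdot c)=0$ for all
letters $c$. The seed passes these tests by (F1) and (F2). By
Lemma~\ref{l.balance} with $m=j$, the test has cost
$\min(\Delta_{i'},j)/2$. The total cost is at least $j/2$, so the
probability for a fixed $h$ is at most $2^{-j/2}$. The number of
functions $h$ is $2^{O(k^{1-2\delta}\log k)}$, while
$j=\lfloor k^{1-\delta}\rfloor$. The total probability of this case is at
most $2^{-j/4}\le k^{-2}$.

\item Case 2. We have $\sigma>k^{1-2\delta}$, and so
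$S=\sigma jk^{-\delta}/2$.
\begin{itemize}
\item Case 2.1. At least $S/2$ edges are removed before step $i$. Their
letters belong to some set $J$ of $j$ letters. Fix $J$, and test at each
step whether the newly removed edges have their letters in $J$. As long
as the tests are passed, we have $|E_u|\ge k-j$. So step $i'$ is passed
with conditional probability at most
$(j/(k-j))^{\Delta_{i'}}\le2^{-\Delta_{i'}}$. By Lemma~\ref{l.tests}, and
summing over $J$, the probability for a fixed $h$ is at most
$k^j\,2^{-S/2}$.

\item Case 2.2. Fewer than $S/2$ edges are removed before step $i$. Then
$\Delta_i\ge S/2$, and this is known before step $i$ is performed. The
coloring has a minimal image $U$, with $|U|=r\le2n/\sigma$, and
\textsc{Search}$(U,h_i)$ succeeds. By Lemma~\ref{l.search}, and summing
over $U$, the probability for a fixed $h$ is at most
$(n+1)^{2n/\sigma}\,2^{-S/(544D)}$.
\end{itemize}
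For a given $\sigma$, the total probability of Case 2 is therefore at
most
\[
2^{\,O((\sigma+j+n/\sigma)\log k)\,-\,S/(544D)} .
\]
Now $S\ge\sigma k^{1-2\delta}/4$ and $\sigma>k^{1-2\delta}$. Since
$n\le k^{3-7\delta}$ and $\delta\le1/7$, we get
\[
\frac\sigma S=O(k^{2\delta-1}),\qquad
\frac jS=O(k^{3\delta-1}),\qquad
\frac n{\sigma S}=O\Bigl(\frac{k^{3-7\delta}}{k^{3-6\delta}}\Bigr),
\]
and all three quantities are $O(k^{-\delta})$. For large $k$, the
probability is thus at most $2^{-S/(600D)}$, and $S\ge k$. Summing over
the at most $k^3$ values of $\sigma$ gives at most $k^{-2}$.
\end{itemize}
The two cases together have probability at most $2/k^2$.
\end{proof}

\section{Proof of the theorem}\label{s.end}

\begin{proof}[Proof of Theorem~\ref{t.main}]
If some coloring has a witness with at most two deviant edges, then
$\rho(G)=1-1/k$ by Proposition~\ref{p.two}.

Suppose that there is no such coloring, and let $j$ be as in
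Section~\ref{s.many}. Since $L=O(\log^3k)$, we have $j\le k/(6L^2)$ for
large $k$. An unsynchronized coloring is either exceptional, or has a
witness with at least three deviant edges and at most $j$ deviant
letters. Propositions~\ref{p.few} and~\ref{p.many} give
\[
1-\rho(G)\le\frac{355\,L^4+2}{k^2}\le\frac{C\log^{12}n}{k^2}
\]
for an absolute constant $C$. The right-hand side is smaller than $1/k$
for large $k$, because $n\le k^3$.
\end{proof}

The proof also shows that, in the range of the theorem, equality holds in
the conjecture if and only if some coloring has a witness with exactly
two deviant edges. Such a graph has two edges $e,f$ such that a coloring
is synchronized precisely when $e$ and $f$ receive different letters.

The exponent $3$ comes from a single place, the union bound over the
minimal image in Case 2.2. All other estimates hold, with a suitable
choice of the constants, whenever $n$ is bounded by a fixed power of $k$.
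We do not know how to avoid this union bound, and the conjecture remains
open outside the range of Theorem~\ref{t.main}.

\end{document}
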